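# Optimal placement of many small traps at arbitrary trapping strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle with diffusivity $D(x)$ is released from a distribution $\omega$ and caught by one of $N$ absorbing balls of radius $\varepsilon$. Grebenkov and Kolokolnikov showed by formal asymptotics that the best trap density is the arithmetic mean of $\omega$ and $\mu\propto1/D$ for weak trapping, and their normalized geometric mean for strong trapping. We solve the homogenized problem at every trapping strength $\kappa$: the optimal density is unique and is an explicit function of the solution of one Poisson–Boltzmann equation. We then prove that this solution governs the original problem in two and three dimensions. The minimal capture time over all trap positions differs from the homogenized minimum by $O(N^{-2/d})$, uniformly for $\varepsilon\le c_0N^{-1/d}$, and optimal configurations approach the optimal density at an explicit rate. We also compute the "rampart" of traps at a jump of $\omega$, and obtain the limiting laws of the homogenized model for other stochastic interpretations and gradient drift.

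## 1. Introduction

Arranging small absorbing traps so as to minimize a mean first-passage time (MFPT) is a long-studied problem in homogeneous media [2]. Grebenkov and Kolokolnikov [1] recently posed it for many traps in a heterogeneous medium, and we adopt their setting.

Let $\Omega\subset\mathbb R^d$ be a bounded connected domain with smooth boundary, or a box. A particle diffuses in $\Omega$ with diffusivity $D(x)$ in the Itô sense and is reflected at $\partial\Omega$. Put $|M|=\int D^{-1}$ and $\mu=D^{-1}/|M|$. Integrals are over $\Omega$ unless indicated. We assume that $\mu$ and the starting distribution $\omega$ are bounded probability densities, with $\mu>0$, and we set

$$b=\int\sqrt{\mu\omega}\in(0,1].$$

For centers $X=(x_1,\dots,x_N)\in\overline\Omega^N$, let $K$ be the union of the closed balls of radius $\varepsilon$ around them. The MFPT is $|M|\,U_X$, where

$$-\Delta U_X=\mu\ \text{ in }\Omega\setminus K,\qquad U_X=0\ \text{ on }K,\qquad \partial_nU_X=0\ \text{ on }\partial\Omega\setminus K. \tag{1}$$

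The objective is $T_N(X)=\int\omega U_X$. Homogenization [3, 4] replaces the traps by a probability density $\rho$ and a trapping strength $\kappa$:

$$-\Delta U+\kappa\rho U=\mu,\qquad \partial_nU=0,\qquad T[\rho]=\int\omega U. \tag{2}$$

Formal expansions in [1] give the optimal density $(\mu+\omega)/2$ as $\kappa\to0$ and $\sqrt{\mu\omega}/b$ as $\kappa\to\infty$. For intermediate $\kappa$, a coupled system of necessary conditions is derived and the optimum is found numerically. The theorems of [1] concern the model (2). They give the optimum when $\omega=\mu$, and a bound $T[\rho]\ge b^2/\kappa$ which is attained only in that case.

**Question.** *What is the optimal density for arbitrary $\omega$ and $\kappa$, and how closely does it describe the optimal positions of $N$ actual traps?*

Our first theorem answers the first part, in any dimension.

**Theorem 1.1.** *For every $\beta>0$ the Poisson–Boltzmann equation*

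$$2\Delta\psi=\beta\,(\omega e^{\psi}-\mu e^{-\psi}),\qquad\partial_n\psi=0, \tag{3}$$

*has a unique bounded solution. The map $\beta\mapsto\kappa=\int|\nabla\psi|^2+\beta\int\omega e^\psi$ is an increasing bijection of $(0,\infty)$, and $\kappa\le\beta\le\kappa/b$. At strength $\kappa$, the unique minimizer of $T[\rho]$ over all probability densities is*

$$\rho_\kappa=\frac1\kappa\left[|\nabla\psi|^2+\frac\beta2\left(\omega e^\psi+\mu e^{-\psi}\right)\right]. \tag{4}$$

*The minimal value is*

$$T_\kappa=\frac1\beta\int\omega e^\psi=\min_w\ \frac{\int\omega e^{w}\,\int\mu e^{-w}}{\kappa-\int|\nabla w|^2}, \tag{5}$$

*where $w$ ranges over bounded $H^1$ functions with $\int|\nabla w|^2<\kappa$.*

If $\omega=\mu$, then $\psi=0$ and $\rho_\kappa=\mu$. Dropping the gradient in (5) and applying Cauchy–Schwarz gives the bound of [1], so (5) is the sharp form of that bound. Formula (4) also shows that $\rho_\kappa\ge\sqrt{\mu\omega}$ pointwise, for every $\kappa$.

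For the original problem, put $h=N^{-1/d}$ and

$$\kappa=N\nu,\qquad \nu=4\pi\varepsilon\ \ (d=3),\qquad \nu=\frac{2\pi}{\log(h/\varepsilon)}\ \ (d=2). \tag{6}$$

Let $\rho_X=N^{-1}\sum_j\delta_{x_j}$, and let $d_{\rm W}(\rho,\rho')=\sup_g\int g\,d(\rho-\rho')$, over 1-Lipschitz $g$, be the Wasserstein distance. We use the hypothesis

$$c\le\mu,\omega\le1/c\quad\text{for some }c>0. \tag{H}$$

**Theorem 1.2.** *Let $d=2$ or $3$ and assume (H). There are positive constants $N_0,c_0,C$, depending only on $\Omega$ and $c$, such that for all $N\ge N_0$ and $0<\varepsilon\le c_0N^{-1/d}$,*

$$\left|\inf_XT_N(X)-T_\kappa\right|\le CN^{-2/d}. \tag{7}$$

*The infimum may be taken over all configurations, or only over disjoint traps inside $\Omega$. Every $X$ with $T_N(X)\le\inf T_N+AN^{-2/d}$ satisfies*

$$d_{\rm W}(\rho_X,\rho_\kappa)\le C(1+A)\,N^{-1/d}\sqrt{1+\kappa}. \tag{8}$$

*The lower bound on $\omega$ may be dropped if the constants are allowed to depend on an upper bound for $\kappa$.*

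No smoothness of $\mu$ or $\omega$ and no separation of the traps is assumed. The relative error in (7) and the right side of (8) both tend to zero whenever $N\to\infty$ and $N\varepsilon^d\to0$. Together with the limits in §2.2, this proves the arithmetic and geometric mean laws for the true minimizers of (1).

In two dimensions, (6) differs from the choice $\nu=2\pi/\log(1/\varepsilon)$ made in [1]. A logarithm cut off at the trap spacing is familiar for regular arrays [5], and here it matters at leading order. If $\varepsilon=N^{-\alpha}$ with $\alpha>1/2$, the true minimal MFPT is asymptotically $1-1/(2\alpha)$ times the value obtained with the other choice.

Finally, numerical optimization in [1] revealed a "rampart" of traps at the edge of the release zone, and its analysis was left open. For the example considered there we obtain the following.

**Theorem 1.3.** *Let $\Omega=(0,1)$, $\mu=1$ and $\omega=2\cdot\mathbf 1_{x<1/2}$. As $\kappa\to\infty$,*

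$$\rho_\kappa\left(\tfrac12+\frac{\xi}{\sqrt\kappa}\right)\to\begin{cases}2+\dfrac{12}{\sinh^2\left(\log(3+2\sqrt2)-\sqrt2\,\xi\right)},&\xi<0,\\[3mm] \dfrac{6}{(2+\xi)^2},&\xi>0,\end{cases} \tag{9}$$

*and*

$$T_\kappa=\frac1{2\kappa}\left(1+\frac{16-8\sqrt2+o(1)}{\sqrt\kappa}\right). \tag{10}$$

Several earlier works are close to ours. Optimal potentials under integral constraints, with Dirichlet boundary conditions, are studied in [6, 7]. Buttazzo, Santambrogio and Varchon [8] found the limiting problem for the optimal location of balls in the symmetric case $\omega=\mu$, with an absorbing outer boundary and a fixed volume fraction. They left open the case of vanishing volume fraction, which Theorem 1.2 covers in the present setting. Error estimates for prescribed perforations are given in [9, 10].

The logarithmic substitution that we use is classical for principal eigenvalues [11]. The identity obtained by dividing (2) by $U$ already appears in [1], where its gradient term is discarded. Keeping that term leads to a convex problem whose solution automatically yields a nonnegative density.

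Theorems 1.1, 1.2 and 1.3 are proved in §2, §3 and §4. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm. Standard elliptic estimates [12] are used freely; in a box they follow by reflection.

## 2. Homogenization

### 2.1 Proof of Theorem 1.1

For $\beta>0$ define

$$F_\beta(w)=\int|\nabla w|^2+\beta\int\left(\omega e^w+\mu e^{-w}\right),\qquad P(\beta)=\inf_{w\in H^1}F_\beta(w).$$

**The potential.** Suppose $F_\beta(w)\le F_\beta(0)=2\beta$. Then $\|\nabla w\|^2\le2\beta$, and Jensen's inequality gives $\int\omega w\le\log2$ and $\int\mu w\ge-\log2$. By Poincaré's inequality, $\|w\|_{H^1}\le C(1+\sqrt\beta)$. Since $F_\beta$ is convex and lower semicontinuous, it has a minimizer $\psi$, which satisfies (3) against bounded test functions.

Testing with truncations of $(\psi-k)_+$, $k\ge0$, gives

$$2\|\nabla(\psi-k)_+\|^2\le\beta\|\mu\|_\infty\int(\psi-k)_+ ,$$

and similarly for $-\psi$. The De Giorgi–Stampacchia iteration then yields

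$$\|\psi\|_\infty\le C(1+\beta). \tag{11}$$

Hence $\Delta\psi$ is bounded and $\psi\in C^1(\overline\Omega)$. For any bounded solution of (3) and any $z\in H^1$,

$$F_\beta(\psi+z)-F_\beta(\psi)=\|\nabla z\|^2+\beta\int\left[\omega e^\psi(e^z-1-z)+\mu e^{-\psi}(e^{-z}-1+z)\right]. \tag{12}$$

The right side is positive unless $z=0$, so the solution is unique.

**The density.** Integrating (3) shows that $\int\omega e^\psi=\int\mu e^{-\psi}=:Z$. With $I=\|\nabla\psi\|^2$ we have

$$\kappa=I+\beta Z,\qquad P(\beta)=I+2\beta Z.$$

Thus (4) is a probability density. Direct substitution using (3) shows that

$$U_*=e^\psi/\beta,\qquad V_*=e^{-\psi}/\beta \tag{13}$$

solve (2) with $\rho=\rho_\kappa$ and with sources $\mu$ and $\omega$, respectively. Therefore

$$T[\rho_\kappa]=Z/\beta,\qquad P(\beta)=\kappa+\beta^2T[\rho_\kappa]. \tag{14}$$

**Optimality.** Let $\rho$ be any probability density, and let $U\ge0$ be the weak solution of (2) in $H^1\cap L^2(\rho\,dx)$. For $s>0$, test (2) with $1/(U+s)$:

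$$\int|\nabla\log(U+s)|^2+\int\frac{\mu}{U+s}=\kappa\int\frac{\rho U}{U+s}\le\kappa. \tag{15}$$

For any $\beta'>0$, the function $w_s=\log(\beta'(U+s))$ therefore satisfies

$$P(\beta')\le F_{\beta'}(w_s)\le\kappa+\beta'^2\,(T[\rho]+s). \tag{16}$$

Take $\beta'=\beta$ and let $s\to0$. By (14), $T[\rho]\ge T[\rho_\kappa]$.

If equality holds, then $F_\beta(w_s)\to P(\beta)$. The last term of (12), Fatou's lemma and $\mu>0$ give $U=U_*$ almost everywhere. Equation (2) then gives $\rho=\rho_\kappa$.

**The range of $\kappa$.** Cauchy–Schwarz gives $Z\ge b$, so $\kappa\ge\beta b$. Test (3) with $\psi$ and apply Jensen's inequality to $t\log t$:

$$2I=-\beta\int\left(\omega e^\psi\psi+\mu e^{-\psi}(-\psi)\right)\le-2\beta Z\log Z.$$

Thus $\kappa\le\beta Z(1-\log Z)\le\beta$.

The function $P$ is concave, hence continuous. By (12),

$$\|\nabla(\psi_{\beta'}-\psi_\beta)\|^2\le\max(1,\beta/\beta')P(\beta')-P(\beta),$$

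so $I$ is continuous as well. Hence $\kappa=(P+I)/2$ is continuous in $\beta$ and takes every positive value. Two values of $\beta$ with the same $\kappa$ give the same optimal density, and so the same product $U_*V_*=\beta^{-2}$. The map is therefore injective, and it is increasing because $\beta b\le\kappa\le\beta$.

**The quotient.** Given an admissible $w$, put $k=\kappa-\|\nabla w\|^2>0$. Minimizing $F_\beta(w+\text{const})\ge\kappa+\beta^2T_\kappa$ over the constant gives

$$2\beta\left(\int\omega e^w\int\mu e^{-w}\right)^{1/2}\ge k+\beta^2T_\kappa\ge2\beta\sqrt{kT_\kappa}.$$

So the quotient in (5) is at least $T_\kappa$. At $w=\psi$ it equals $Z^2/(\beta Z)=T_\kappa$. ∎

### 2.2 Weak and strong trapping

**Weak trapping.** Under (H), the maximum principle gives

$$\|\psi\|_\infty\le\tfrac12\|\log(\mu/\omega)\|_\infty. \tag{17}$$

Hence $\Delta\psi=O(\beta)$ and $\nabla\psi=O(\beta)$ uniformly. Since $\int\omega e^\psi=\int\mu e^{-\psi}$, the function $\psi$ vanishes somewhere, so $\psi=O(\beta)$. It follows that $\beta=\kappa+O(\kappa^2)$ and

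$$\rho_\kappa=\tfrac12(\mu+\omega)+O(\kappa)\quad\text{uniformly, as }\kappa\to0.$$

**Strong trapping.** Here (H) is not needed. Set $W(w)=\sqrt\omega\,e^{w/2}-\sqrt\mu\,e^{-w/2}$ and

$$E(\beta)=P(\beta)-2\beta b=\min_w\int\left(|\nabla w|^2+\beta W(w)^2\right).$$

Smooth approximations of $\frac12\log\frac{\mu+\eta}{\omega+\eta}$, with $\eta>0$ small, make $\int W(w)^2$ arbitrarily small. Hence $E(\beta)=o(\beta)$. Also $0\le\kappa-\beta b\le E(\beta)$, so $\beta\sim\kappa/b$. Since $\rho_\kappa\ge(\beta/\kappa)\sqrt{\mu\omega}$ and $\rho_\kappa$ has mass one,

$$\left\|\rho_\kappa-\sqrt{\mu\omega}/b\right\|_{L^1}\le2(1-\beta b/\kappa)\to0\quad\text{as }\kappa\to\infty.$$

To estimate the value, use (16) with $\beta'=\kappa/b$, and (14) with $(2\beta b-\kappa)/\beta^2\le b^2/\kappa$. This gives

$$\frac{b^2}{\kappa^2}\,E(\kappa/b)\le T_\kappa-\frac{b^2}\kappa\le\frac{E(\beta)}{\beta^2}. \tag{18}$$

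In particular $\kappa T_\kappa\to b^2$.

Suppose in addition that (H) holds and $\psi_0=\frac12\log(\mu/\omega)\in H^1$. Then $E(\beta)\le\|\nabla\psi_0\|^2$, so $\psi\to\psi_0$ in $L^2$. Lower semicontinuity gives $E(\beta)\to\|\nabla\psi_0\|^2$, and therefore

$$T_\kappa=\frac{b^2}\kappa+\frac{b^2}{4\kappa^2}\int|\nabla\log(\mu/\omega)|^2+o(\kappa^{-2}). \tag{19}$$

### 2.3 Other interpretations and drift

The scaling laws for non-Itô diffusion in two dimensions are listed as an open problem in [1]. For a fixed number of targets, the role of the interpretation is studied in [13].

Consider the generator $(D/a)\nabla\cdot(a\nabla)$, with $a$ and $D$ smooth and positive on $\overline\Omega$. The choice $a=D^\theta$ gives the interpretation $\theta$ (Stratonovich for $\theta=1/2$), and a further Boltzmann factor in $a$ adds a gradient drift. A small trap at $x$ has capacity $\nu a(x)$, so we take as the homogenized model

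$$-\nabla\cdot(a\nabla u)+\kappa a\rho u=a/D,\qquad\partial_nu=0,\qquad J[\rho]=\int\omega u. \tag{20}$$

Put $q=\Delta\sqrt a/\sqrt a$ and $Q=\frac14\int|\nabla\log a|^2$. Let $\tilde\mu$ and $\tilde\omega$ be the probability densities proportional to $\sqrt a/D$ and $\omega/\sqrt a$. Let $\tilde\rho_k$ be the density (4) for these data at strength $k$.

**Proposition 2.1.** *Assume (H).*

*(i) Suppose $\partial_na=0$ and $(\kappa+Q)\sqrt{\tilde\mu\tilde\omega}\ge q$; the latter holds for all large $\kappa$. Then the unique minimizer of $J$ is*

$$\rho=\frac{(\kappa+Q)\,\tilde\rho_{\kappa+Q}-q}{\kappa}.$$

*As $\kappa\to\infty$ it converges in $L^1$ to the density proportional to $\sqrt{\omega/D}$.*

*(ii) For any $a$, we have $\kappa\inf J\to(\int a/D)/\max a$ as $\kappa\to0$. Densities with $J[\rho]/\inf J\to1$ concentrate on the set where $a$ is maximal.*

**Proof.** (i) A constant multiple $U$ of $\sqrt a\,u$ solves $-\Delta U+(\kappa\rho+q)U=\tilde\mu$ with $\partial_nU=0$, and $J$ is a fixed multiple of $\int\tilde\omega U$. Integration by parts gives $\int q=Q$.

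The middle expression of (15) becomes $\int(\kappa\rho+q)U/(U+s)$. It is bounded, which forces $U>0$ almost everywhere, so it tends to $\kappa+Q$. The optimality argument of §2.1 now applies with $\kappa+Q$ in place of $\kappa$. The stated $\rho$ is nonnegative because $\tilde\rho_k\ge\sqrt{\tilde\mu\tilde\omega}$, and its limit follows from §2.2.

(ii) Put $m_0=\int a/D$, $p_{\rm eq}=a/(m_0D)$ and $w=\log(u+s)$. Testing (20) with $1/(u+s)$ gives

$$\int a|\nabla w|^2+m_0\int p_{\rm eq}e^{-w}\le\kappa\int a\rho.$$

By the inequalities of Jensen and Poincaré,

$$(J[\rho]+s)\,\kappa\int a\rho\ \ge\ m_0\exp\int(\omega-p_{\rm eq})w\ \ge\ m_0\,e^{-C\sqrt\kappa},$$

with $C$ independent of $\rho$ and $s$. For each fixed bounded $\rho$, regular perturbation in $\kappa$ gives $\kappa J[\rho]\to m_0/\int a\rho$. These two facts give the limit of $\kappa\inf J$, and show that $\int a\rho\to\max a$ for the densities in question. ∎

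Thus, under the boundary condition in (i), the strong-trapping law does not depend on the interpretation. The arithmetic mean law does: for $a=D^\theta$ with $\theta>0$, weak traps gather where diffusion is fastest.

## 3. Finitely many traps

We now prove Theorem 1.2. The notation $\lesssim$ hides constants that depend only on $\Omega$ and $c$. The small parameter is

$$\delta=\kappa h^2,$$

which equals $4\pi\varepsilon/h$ for $d=3$ and $2\pi/\log(h/\varepsilon)$ for $d=2$. It is as small as we wish once $c_0$ is small.

The proof uses the following bounds on the homogenized solution:

$$\beta\asymp\kappa,\qquad\|\psi\|_\infty\lesssim1,\qquad\|\nabla\psi\|_\infty\lesssim\sqrt\kappa,\qquad\rho_\kappa\asymp1. \tag{21}$$

The first follows from $b\ge c$, and the second is (17). They give $|\Delta\psi|\lesssim\beta$. For $\beta\le1$ this implies $|\nabla\psi|\lesssim\beta$. For $\beta\ge1$, local $W^{2,p}$ estimates at scale $\beta^{-1/2}$ give $|\nabla\psi|\lesssim\sqrt\beta$. The last bound then follows from (4).

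If $\omega$ has no positive lower bound but $\kappa$ is bounded, we still have $b\ge c$, and (11) replaces (17). So (21) holds in that case too.

**The cutoff.** Let $\Gamma(r)=-(2\pi)^{-1}\log r$ for $d=2$ and $\Gamma(r)=(4\pi r)^{-1}$ for $d=3$. Let $R=c_1h$, where $c_1\le1$ is the constant fixed in §3.2. Put

$$\nu_R=\frac1{\Gamma(\varepsilon)-\Gamma(R)},\qquad\kappa_R=N\nu_R.$$

Since $0\le\nu^{-1}-\nu_R^{-1}\lesssim h^{2-d}$, we have

$$\kappa\le\kappa_R\le\kappa(1+C\delta). \tag{22}$$

Define $p(r)=\nu_R(\Gamma(\varepsilon)-\Gamma(r))$ on $[\varepsilon,R]$, with $p=0$ for $r\le\varepsilon$ and $p=1$ for $r\ge R$. The Dirichlet integral of $p(|x|)$ over $\mathbb R^d$ is $\nu_R$. Following [3], we use the cutoff

$$\varphi(x)=p\left(\min_j|x-x_j|\right).$$

For $r<R$ we have $1-p(r)\le\nu_R(\Gamma(r)-\Gamma(R))$. Integrating over the $N$ balls gives, for every configuration,

$$\int(1-\varphi)\lesssim\delta,\qquad\|1-\varphi\|\lesssim\delta,\qquad\int|\nabla\varphi|\lesssim\kappa h. \tag{23}$$

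We also write $S=\beta(\omega e^\psi+\mu e^{-\psi})$. Then $P(\beta)=\int(|\nabla\psi|^2+S)$ and $2\kappa\rho_\kappa=2|\nabla\psi|^2+S$.

### 3.1 Lower bound

**Lemma 3.1.** *Let $g$ be 1-Lipschitz with $|g|\le\operatorname{diam}\Omega$, and let $|t|\le1/(2\operatorname{diam}\Omega)$. For every $X\in\overline\Omega^N$,*

$$\beta^2\left(T_N(X)-T_\kappa\right)\ge2\kappa t\int g\,d(\rho_\kappa-\rho_X)-C\left(\kappa^2h^2+(1+\kappa)t^2\right). \tag{24}$$

**Proof.** Let $\Phi=(1+tg)\varphi$. On the Voronoi cell of $x_j$, the gradient of $\varphi$ is supported within distance $R$ of $x_j$. There $(1+tg)^2\le1+2tg(x_j)+C(t^2+|t|h)$. Using (22), (23) and $2|t|\kappa h\le t^2+\kappa^2h^2$, we obtain

$$\int|\nabla\Phi|^2\le\kappa+2\kappa t\int g\,d\rho_X+C\left(\kappa^2h^2+(1+\kappa)t^2\right). \tag{25}$$

On $\{\Phi>0\}$ put $w=\log\left(\beta(U_X+h^2)/\Phi\right)$. Testing (1) with $\Phi^2/(U_X+h^2)$ gives Picone's identity,

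$$\int|\nabla\Phi|^2=\int_{\Phi>0}\left(\Phi^2|\nabla w|^2+\beta\Phi\mu e^{-w}\right).$$

Moreover $\beta^2(T_N(X)+h^2)\ge\int_{\Phi>0}\beta\Phi\omega e^w$.

Replace $w$ by $\tilde w=\min(w,\log(1/\delta))$. Only the term containing $e^{-w}$ can increase, and it does so by $O(\beta\delta)$. Since $\kappa\delta=\kappa^2h^2$,

$$\int|\nabla\Phi|^2+\beta^2T_N(X)+C\kappa^2h^2\ \ge\ \int_{\Phi>0}\left[\Phi^2|\nabla\tilde w|^2+\beta\Phi\left(\omega e^{\tilde w}+\mu e^{-\tilde w}\right)\right]. \tag{26}$$

Also $w\ge\log(2\delta/3)$, so $z=\tilde w-\psi$ satisfies $|z|\lesssim\log(1/\delta)$.

The weight $\Phi$ degenerates at the traps, so we introduce a second cutoff. Define $r_0$ by $p(r_0)=1/2$. Then $r_0\le2\varepsilon$ for $d=3$, and $r_0=\sqrt{\varepsilon R}\le he^{-\pi/\delta}$ for $d=2$. In both cases $(r_0/h)^{d-1}\lesssim\delta^2$.

Let $\chi$ be the function of $\min_j|x-x_j|$ that equals $0$ below $r_0$, equals $1$ above $2r_0$, and is linear in between. Then

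$$\int(1-\chi)\lesssim\delta,\qquad\int|\nabla\chi|\lesssim\delta^2/h. \tag{27}$$

On $\{\chi>0\}$ we have $1/4\le\Phi\le3/2$, and $\chi z\in H^1(\Omega)$. On this set, completing the square and using $\chi^2\le\chi$ and $e^y\ge1+y$ give

$$\Phi^2|\nabla\tilde w|^2\ge2\chi\nabla\psi\cdot\nabla z+\chi(2-\Phi^{-2})|\nabla\psi|^2,\qquad\Phi e^{\pm z}\ge\chi(1+\log\Phi\pm z).$$

Insert these in (26), and discard the nonnegative integrand where $\chi=0$.

By (3), the terms linear in $z$ add up to

$$2\int\chi\left(\nabla\psi\cdot\nabla z+z\Delta\psi\right)=-2\int z\,\nabla\chi\cdot\nabla\psi.$$

By (21) and (27), their absolute value is at most

$$C\log(1/\delta)\sqrt\kappa\,\frac{\delta^2}h=C\sqrt\delta\log(1/\delta)\,\kappa^2h^2\lesssim\kappa^2h^2.$$

For the remaining terms, expand on $\{\chi>0\}$:

$$2-\Phi^{-2}=1+2tg+O(t^2+1-\varphi),\qquad1+\log\Phi=1+tg+O(t^2+1-\varphi).$$

Since $|\nabla\psi|^2+S\lesssim\kappa$, the bounds (23) and (27) give

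$$\int\chi\left[(2-\Phi^{-2})|\nabla\psi|^2+(1+\log\Phi)S\right]=P(\beta)+2\kappa t\int g\rho_\kappa+O\left(\kappa(t^2+\delta)\right).$$

Combining this with (25), (26) and $P(\beta)=\kappa+\beta^2T_\kappa$ proves (24). ∎

### 3.2 Upper bound

**Lemma 3.2.** *There is a configuration of disjoint traps inside $\Omega$ with $T_N(X)\le T_\kappa+Ch^2$.*

**Proof. Placing the traps.** We use a spanning-tree redistribution of mass, as in [14]. Fix a constant $\Lambda$. Among the points at distance at least $\Lambda h$ from $\partial\Omega$, choose a maximal $2\Lambda h$-separated set $\{y_i\}$. For large $N$, the Voronoi cell of $y_i$ in $\Omega$ contains $B_{\Lambda h}(y_i)$ and has diameter $O(h)$. By (21), we can fix $\Lambda$ so that every cell has $\rho_\kappa$-mass at least $2/N$.

The graph of touching cells is connected; choose a rooted spanning tree. Working from the leaves, let each cell other than the root hand its parent a part of its original territory of mass less than $1/N$. Choose this part so that the mass the cell keeps is a multiple of $1/N$. The root then has this property too, because the total mass is one.

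The new cells have diameter $O(h)$ and masses $n_i/N$ with $1\le n_i\lesssim1$. Place $n_i$ centers in $B_{\Lambda h}(y_i)$. For a small enough constant $c_1$, the balls $B_R(x_j)$ can be taken disjoint and contained in $\Omega$.

Let $m$ be the uniform probability measure on the union of the spheres $\partial B_R(x_j)$. Integration by parts gives

$$\int\nabla\varphi\cdot\nabla f=\kappa_R\int f\,dm\qquad\text{for }f\in H^1\text{ with }f=0\text{ on }K. \tag{28}$$

We need two further estimates, valid for all $\zeta\in H^1$ and all $f\in H^1$ vanishing on $K$:

$$\left|\int\zeta\,d(m-\rho_\kappa)\right|\lesssim h\|\nabla\zeta\|,\qquad\|f\|\lesssim\kappa^{-1/2}\|\nabla f\|. \tag{29}$$

To prove them, extend the functions to $\mathbb R^d$ with comparable Dirichlet integral. Enclose the $i$th new cell and its spheres in a ball $B_i$ of radius $O(h)$; these balls have bounded overlap.

By the Poincaré and trace inequalities, the mean of $\zeta$ over one of these spheres differs from its $\rho_\kappa$-mean over the cell by $O(h^{1-d/2}\|\nabla\zeta\|_{L^2(B_i)})$. Summing with weights $1/N$ and using Cauchy–Schwarz gives the first estimate.

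The computation behind (28), done in a single ball, shows that the mean $f_j$ of $f$ over $\partial B_R(x_j)$ satisfies $\nu_Rf_j^2\le\int_{B_R(x_j)}|\nabla f|^2$. For a center $x_j$ belonging to the $i$th cell,

$$\int_{B_i}f^2\lesssim h^df_j^2+h^2\int_{B_i}|\nabla f|^2.$$

Summing gives $\|f\|^2\lesssim(\kappa^{-1}+h^2)\|\nabla f\|^2$. This is the second estimate, since $\kappa h^2\le1$.

**Approximating the solution.** By (13), (21) and (2), we have $U_*\lesssim\kappa^{-1}$, $|\nabla U_*|\lesssim\kappa^{-1/2}$ and $|\Delta U_*|\lesssim1$. Let $f\in H^1$ vanish on $K$. Using (1), (2) and (28) applied to $U_*f$, we find

$$\int\nabla(\varphi U_*-U_X)\cdot\nabla f=\int U_*f\,(\kappa_R\,dm-\kappa\rho_\kappa\,dx)-\int(1-\varphi)\left(2\nabla U_*\cdot\nabla f+f\Delta U_*\right).$$

By (22) and (29), the first term on the right is at most

$$C\left(\kappa h\|\nabla(U_*f)\|+\delta\|f\|\right)\lesssim h\|\nabla f\|.$$

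By (23) and (29), the second is at most $C\delta\kappa^{-1/2}\|\nabla f\|\lesssim h\|\nabla f\|$. Taking $f=\varphi U_*-U_X$ yields

$$\|\nabla(U_X-\varphi U_*)\|\lesssim h.$$

The same argument gives $\|\nabla(V_X-\varphi V_*)\|\lesssim h$, where $V_X$ solves (1) with source $\omega$.

**The value.** Expanding the last integral below and using the equations for $U_X$ and $V_X$ gives the identity

$$T_N(X)=\int\varphi(\omega U_*+\mu V_*)-\int\nabla(\varphi U_*)\cdot\nabla(\varphi V_*)+\int\nabla(U_X-\varphi U_*)\cdot\nabla(V_X-\varphi V_*).$$

That last integral is $O(h^2)$. Because $U_*V_*$ is constant, the mixed terms in the second integral cancel:

$$\beta^2\,\nabla(\varphi U_*)\cdot\nabla(\varphi V_*)=|\nabla\varphi|^2-\varphi^2|\nabla\psi|^2.$$

Since $\int|\nabla\varphi|^2=\kappa_R\ge\kappa$ and $0\le\varphi\le1$,

$$\beta^2T_N(X)\le\int\left(S+|\nabla\psi|^2\right)-\kappa+C\beta^2h^2=\beta^2\left(T_\kappa+Ch^2\right).\qquad∎$$

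### 3.3 Proof of Theorem 1.2

Lemma 3.1 with $t=0$ and Lemma 3.2 give (7).

Now let $T_N(X)\le\inf T_N+Ah^2$, so that $T_N(X)-T_\kappa\le(C+A)h^2$. Given a 1-Lipschitz $g$, subtract a constant so that $|g|\le\operatorname{diam}\Omega$. Apply (24) with $t=\kappa h/\sqrt{1+\kappa}$, which is admissible because $t\le\sqrt\delta$. The result is

$$2\kappa t\int g\,d(\rho_\kappa-\rho_X)\le C(1+A)\kappa^2h^2,$$

and (8) follows. ∎

For bounded $\kappa$ the order in (8) is optimal, since an $N$-point measure stays at distance $\gtrsim N^{-1/d}$ from any bounded density. The order in (7) is optimal for $d=2$. Indeed, dilating $\Omega$ and $\varepsilon$ by a factor $\lambda$ leaves $T_N$ unchanged, while for $\omega=\mu$ it changes $T_\kappa=1/\kappa$ by $-(\log\lambda)/(2\pi N)$.

## 4. One-dimensional setting: the rampart

Consider (2) on $(-l_-,l_+)$, with $\mu$ and $\omega$ equal to constants $\mu_\pm>0$ and $\omega_\pm\ge0$ on the two sides of the origin. Assume $\omega_-/\mu_->\omega_+/\mu_+$. By uniqueness, the same analysis applies to a box of unit cross-section with layered data.

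The functions $W_\pm(s)=\sqrt{\omega_\pm}\,e^{s/2}-\sqrt{\mu_\pm}\,e^{-s/2}$ are increasing, with zeros $s_-<s_+\le\infty$. Define

$$e^{s_*}=\frac{\sqrt{\mu_-}+\sqrt{\mu_+}}{\sqrt{\omega_-}+\sqrt{\omega_+}},$$

$$\sigma=8\left[\sqrt{(\sqrt{\mu_-}+\sqrt{\mu_+})(\sqrt{\omega_-}+\sqrt{\omega_+})}-(\mu_-\omega_-)^{1/4}-(\mu_+\omega_+)^{1/4}\right].$$

Let $\Psi$ solve $\Psi'=|W_\pm(\Psi)|$ for $\pm y>0$, with $\Psi(0)=s_*$. This is a double-layer profile of Gouy–Chapman type.

**Proposition 4.1.** *As $\kappa\to\infty$, locally uniformly on each side of $y=0$,*

$$\rho_\kappa\left(y/\sqrt\beta\right)\to\frac1b\left(\sqrt{\mu_\pm\omega_\pm}+\tfrac32W_\pm(\Psi(y))^2\right).$$

*Moreover $T_\kappa=b^2/\kappa+(\sigma+o(1))(b/\kappa)^{3/2}$.*

**Proof.** Equation (3) reads $\psi''=\beta W_\pm(\psi)W_\pm'(\psi)$, and the maximum principle gives $s_-\le\psi\le s_+$. So $\psi$ is convex on the left, concave on the right, and nondecreasing. On each side, $|W_\pm(\psi)|$ takes its smallest value $\eta_\pm$ at the outer endpoint. Hence $\beta l_\pm\eta_\pm^2\le E(\beta)=o(\beta)$, and $\eta_\pm\to0$.

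The first integrals are

$$\psi'^2=\beta\left(W_\pm(\psi)^2-\eta_\pm^2\right).$$

Continuity of $\psi'$ at the origin gives $W_-(\psi(0))^2-W_+(\psi(0))^2\to0$. The function $W_-^2-W_+^2$ is strictly increasing between $s_-$ and $s_+$ and vanishes at $s_*$. Thus $\psi(0)\to s_*$ and $\psi'(0)/\sqrt\beta\to\Psi'(0)$.

By continuous dependence on initial data, $\psi(y/\sqrt\beta)\to\Psi(y)$ in $C^1_{\rm loc}$. Substituting in (4) and using $\beta\sim\kappa/b$ gives the profile.

For the value we use the Modica–Mortola argument [15]. Let

$$H_\pm(s)=4\left(\omega_\pm^{1/4}e^{s/4}-\mu_\pm^{1/4}e^{-s/4}\right)^2.$$

Then $H_\pm'=2W_\pm$, $0\le H_\pm\le4|W_\pm|$, and $H_-(s_*)+H_+(s_*)=\sigma$. Integrating $\psi'^2+\beta W_\pm^2\ge2\sqrt\beta\,|W_\pm|\psi'$ over the two sides gives $E(\beta)\ge(\sigma-o(1))\sqrt\beta$.

The trial function $\Psi(\sqrt\beta\,x)$ turns this pointwise inequality into an equality, and so gives $E(\beta)\le\sigma\sqrt\beta$. The expansion of $T_\kappa$ now follows from (18). ∎

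**Proof of Theorem 1.3.** Here $b=2^{-1/2}$, $e^{s_*}=\sqrt2$, $e^{s_-}=2^{-1/2}$ and $\sigma=8(2^{3/4}-2^{1/4})$. This gives (10). Since $\beta\sim\sqrt2\,\kappa$, the two layer variables are related in the limit by $y=2^{1/4}\xi$.

For $\xi>0$, the equation $\Psi'=e^{-\Psi/2}$ gives $e^{\Psi/2}=2^{1/4}(1+\xi/2)$. The limiting density is then $6/(2+\xi)^2$.

For $\xi<0$, put $v=\sinh\left((\Psi-s_-)/2\right)$. The limiting density is $2+12v^2$, and

$$\frac{dv}{d\xi}=\sqrt2\,v\sqrt{1+v^2},\qquad v(0)=\frac1{2\sqrt2}.$$

The solution is $v=1/\sinh\left(\log(3+2\sqrt2)-\sqrt2\,\xi\right)$, which gives (9). ∎

The rampart therefore has width of order $\kappa^{-1/2}$. The density rises from its bulk value $2$ to $7/2$ at the edge of the release zone, drops to $3/2$ across the edge, and then decays algebraically.

Uniform traps give $T=1/\kappa$, so the gain from optimizing is

$$\frac{2}{1+(16-8\sqrt2+o(1))\,\kappa^{-1/2}}.$$

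This explains the slow approach to $2$ reported in [1]. At $\kappa=5000$, dropping the $o(1)$ term gives about $1.876$, against the value $1.879$ tabulated there.

## 5. Discussion

The arithmetic and geometric means are the two ends of the single family (4). When $\kappa$ is small, the potential $\psi$ is nearly zero. When $\kappa$ is large, it approaches $\frac12\log(\mu/\omega)$. The term $|\nabla\psi|^2$ places extra traps where the optimal capture time varies quickly. Its cost is of relative order $\kappa^{-1}$ for smooth data, by (19), and of relative order $\kappa^{-1/2}$ at a jump. Theorem 1.2 shows that no arrangement of actual traps, including clusters and walls, improves on the homogenized optimum by more than $O(N^{-2/d})$.

Several questions remain open. We have not identified the coefficient of $N^{-2/d}$ in (7). It should depend on the local arrangement of the traps, presumably through a renormalized Coulomb energy [16]. Proposition 2.1 concerns only the homogenized model, and it does not give the optimal density at intermediate strengths, where the constraint $\rho\ge0$ can be active. The rampart has been computed only for flat interfaces. The thin-strip crossover raised in [1] is not addressed here.
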